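\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\let\setminus=\smallsetminus
\setenumerate{label={\normalfont(\roman*)}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\td}{tree-decom\-pos\-ition}
\newcommand{\gd}{graph-decom\-pos\-ition}
\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Canonical tree-decompositions beyond local finiteness]{Canonical tree-decompositions of chordal graphs\\ beyond local finiteness}
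\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which connected chordal graphs $G$ without infinite cliques have a canonical \td\ into cliques. They are those in which, for every minimal separator $S$ and every full component $C$ of $G-S$, the stabiliser of $C$ fixes a maximal clique or a minimal separator that contains $S$ and meets $C$. From this we obtain the exact extension, to graphs without infinite cliques, of Jacobs and Knappe's description of $r$-locally chordal graphs by canonical \gd s. We also extend their theorem on clique trees of coverings to arbitrary graphs. For general countable graphs, we show that the existence problem for canonical \td s into cliques contains that of recognising cyclic free factors of groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Characterising \texorpdfstring{$r$}{r}-locally chordal graphs with infinite degrees}

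Local coverings turn questions about the local structure of one graph into questions about the global structure of another. Given a connected graph $G$ and an integer $r\ge3$, the \emph{$r$-local covering} $p_r\colon G_r\to G$ of Diestel, Jacobs, Knappe and Kurkofka \cite{DJKK} keeps the cycles of length at most $r$ and unfolds the others as far as possible. For instance, $G$ is \emph{$r$-locally chordal}, meaning that its balls of radius $r/2$ are chordal, exactly when $G_r$ is chordal \cite{AKK}.

A \td\ is \emph{canonical} if the automorphism group of the graph acts on it. Every canonical \td\ of $G_r$ can be folded along $p_r$ into a \gd\ of $G$ (see Section~\ref{sec:local}). We call the \gd s that arise in this way \emph{$r$-canonical}. The principal example is the decomposition $\cH_r(G)$ that tangle theory provides for finite $G$ \cite{DJKK,JKK}. Jacobs and Knappe showed that it detects local chordality.

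\begin{theorem}[{\cite[Theorem 1]{JK}}]\label{thm:JK}
For $r\ge 3$, a finite connected graph $G$ is $r$-locally chordal if and only if all bags of $\cH_r(G)$ are cliques.
\end{theorem}

Their proof also covers those locally finite graphs for which $\cH_r(G)$ exists, and these include the $r$-locally chordal ones. The construction of $\cH_r(G)$ does not allow vertices of infinite degree. In their presence, the question is whether $G$ has any $r$-canonical decomposition \emph{into cliques}, that is, one whose bags are cliques. We answer it for all graphs without infinite cliques.

A component $C$ of $G-X$ is \emph{full} if $N(C)=X$. A clique $X$ is \emph{essential} if the number of full components of $G-X$ is not exactly one. In a chordal graph without infinite cliques, the essential cliques are just the maximal cliques and the minimal separators. We call a chordal graph $G$ \emph{centred} if, for every minimal separator $S$ and every full component $C$ of $G-S$, the setwise stabiliser of $C$ in $\Aut(G)$ fixes (setwise) an essential clique that contains $S$ and meets $C$. The \emph{infinite fan} consists of a ray and one further vertex adjacent to all its vertices.

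\begin{mainresult}\label{main:local}
Let $G$ be a connected graph without infinite cliques, and let $r\ge3$. Then the following are equivalent:
\begin{enumerate}
\item $G$ is $r$-locally chordal and $G_r$ is centred.
\item $G$ has an $r$-canonical \gd\ into cliques.
\end{enumerate}
If $G$ has no induced infinite fan, then both are equivalent to $G$ being $r$-locally chordal.
\end{mainresult}

The last assertion fails if either infinite cliques or infinite fans are allowed (Section~\ref{sec:examples}). As in Theorem~\ref{thm:JK}, the decomposition can be chosen before one knows whether $G$ is locally chordal. In particular, \emph{every} connected, locally finite graph has an $r$-canonical decomposition of a certain kind that is into cliques exactly when the graph is $r$-locally chordal (Theorem~\ref{thm:primelocal}). We do not claim that it coincides with $\cH_r(G)$.

\subsection{Tree-decompositions and infinite chordal graphs}

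Halin \cite{Hal64,Hal84} proved that every chordal graph without infinite cliques has a \td\ \emph{into its maximal cliques}: the bags are the maximal cliques, each occurring once. Diestel \cite{Die88,Die90} characterised the countable graphs with a \td\ into cliques. Halin's sufficient condition was weakened by Chudnovsky, Nguyen, Scott and Seymour \cite{CNSS}, and further by Pitz, Real and Schaut \cite{PRS}. None of these results is concerned with symmetry.

Jacobs and Knappe \cite[Theorem 2]{JK} proved that connected, locally finite chordal graphs have canonical \td s into cliques. They also gave a chordal graph without infinite cliques that has none, and they proposed to characterise the countable chordal graphs that have one \cite[\S5]{JK}. We give a characterisation for a class of graphs, of any cardinality, that contains the whole range of Halin's theorem.

\begin{mainresult}\label{main:canonical}
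Let $G$ be a connected chordal graph whose minimal separators are finite and form no infinite strictly increasing sequence; for example, one without infinite cliques. Then $G$ has a canonical \td\ into cliques if and only if $G$ is centred. This is the case, in particular, if $G$ has no induced infinite fan.
\end{mainresult}

We prove a more general statement, Theorem~\ref{thm:general}, about decomposing arbitrary graphs along clique separators. For the trivial group it also extends the sufficient condition of Pitz, Real and Schaut (Corollary~\ref{cor:maximal}).

For the group $\Gamma(p)$ of deck transformations of a covering $p$, no finiteness assumption is needed at all. The next result contains \cite[Theorem 3]{JK}, which asserts (i) for normal coverings of locally finite graphs.

\begin{mainresult}\label{main:cover}
Let $p\colon\hat G\to G$ be a covering of graphs, where $\hat G$ is connected and chordal. Then the following are equivalent:
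\begin{enumerate}
\item $\hat G$ has a $\Gamma(p)$-canonical \td\ into its maximal cliques.
\item $\hat G$ has a \td\ into its maximal cliques.
\item Every closed neighbourhood in $\hat G$ has a \td\ into its maximal cliques.
\end{enumerate}
\end{mainresult}

This yields a version for arbitrary connected graphs of a structure theorem of Abrishami and Knappe \cite{AK} for locally finite, $r$-locally chordal graphs (Theorem~\ref{thm:acyclic}).

Theorem~\ref{main:canonical} does not cover all countable chordal graphs, and we do not characterise the remaining ones. We do show that neither hypothesis on the separators can be dropped. With an increasing sequence of finite separators, being centred is no longer sufficient (Example~\ref{ex:tops}). With infinite separators it is no longer necessary, and any characterisation has to decide a splitting problem for groups:

\begin{mainresult}\label{main:free}
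Let $\Gamma$ be a countable group, and let $w\in\Gamma$ have infinite order. There is a countable, connected graph $G$ with $\Aut(G)\cong\Gamma$ that has a \td\ into cliques and no infinite strictly increasing sequence of minimal separators, such that $G$ has a canonical \td\ into cliques if and only if $\langle w\rangle$ is a free factor of $\Gamma$.
\end{mainresult}

\subsection{On the proof of Theorem~\ref{main:canonical}}

We use no tangles. The nodes of our tree are all the essential cliques. For every minimal separator $S$ and every full component $C$ of $G-S$, we join $S$ to one essential clique that contains $S$ and meets $C$. The main point is that \emph{every} way of making these choices gives a \td. They can be made equivariantly if $G$ is centred. Conversely, the automorphisms supported on $C$ must fix the node at which a canonical \td\ enters $C$, and an induction passes from them to the whole stabiliser of $C$.

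Several ingredients have precedents. That clique trees are assembled from independent choices at the minimal separators is due to Ho and Lee \cite{HL} for finite graphs and to Hofer-Temmel and Lehner \cite{HTL} for locally finite ones. Elberfeld and Schweitzer \cite{ES} decompose finite graphs canonically along clique separators, using the separators as nodes and taking centres of trees. Comparing full components by inclusion is standard in Diestel's theory of simplicial decompositions \cite{Die90}, and Lemma~\ref{lem:consecutive} is close to the Extension Lemma of \cite{PRS}. The use of automorphisms supported on one component is in the spirit of Tits' independence property \cite{Tits}.

\subsection{Structure of the paper}

Section~\ref{sec:background} introduces our terminology. Theorems~\ref{main:canonical} and~\ref{main:cover} are proved in Section~\ref{sec:trees}, and Theorem~\ref{main:local} in Section~\ref{sec:local}. Section~\ref{sec:examples} contains the counterexamples and the proof of Theorem~\ref{main:free}.

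\section{Background}\label{sec:background}

Our notation follows \cite{Die17}. Graphs are simple and may have any cardinality; only the model graphs of \gd s may have loops or parallel edges. We identify components with their vertex sets. In Sections~\ref{sec:background} and~\ref{sec:trees}, $G$ is a connected graph, not necessarily chordal.

\subsection{Hinges, wings and essential sets}

A set $X$ \emph{separates} two vertices if they lie in different components of $G-X$. It is a minimal separator of them if and only if both these components are full. A \emph{hinge} is a clique $S$ such that $G-S$ has at least two full components, and these full components are called \emph{wings}. For vertices $u,v$, let $\cW(u,v)$ be the set of wings $C\ni v$ such that $u$ lies in a full component of $G-N(C)$ other than $C$. Thus $C\mapsto N(C)$ is a bijection from $\cW(u,v)$ to the set of minimal $u$--$v$ separators that are cliques.

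A set of vertices is \emph{prime} if no clique separates two of its elements. Cliques are prime. A prime set $X$ is \emph{essential} if every component of $G-X$ is a wing.

\begin{lemma}\label{lem:basic}
Let $K$ be a clique, $D$ a component of $G-K$, and $X$ a prime set.
\begin{enumerate}
\item If $K$ separates $u$ and $v$, then $N(C)\subseteq K$ for some $C\in\cW(u,v)$.
\item If $X$ meets $D$, then $X\subseteq D\cup N(D)$.
\item If $N(D)\ne K$, then $D$ is a wing. Hence $K$ is essential if and only if the number of full components of $G-K$ is not exactly one. In particular, hinges are essential.
\item If $X$ properly contains an essential set $Y$, then $Y$ is a hinge and $X\setminus Y$ lies in a full component of $G-Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B\ni u$ be a component of $G-K$, and let $C\ni v$ be a component of $G-N(B)$. As $N(C)\subseteq N(B)$, the component of $G-N(C)$ containing $B$ is full.

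(ii) The clique $N(D)$ separates every vertex of $D$ from every vertex outside $D\cup N(D)$.

(iii) The component of $G-N(D)$ containing $K\setminus N(D)$ is full and differs from $D$.

(iv) The set $X$ meets a component $C$ of $G-Y$, which is a wing. By (ii) we have $Y\subseteq X\subseteq C\cup N(C)$, so $Y=N(C)$.
\end{proof}

For a wing $C$, let $\cE(C)$ be the set of essential sets that contain $N(C)$ and meet $C$. They lie in $C\cup N(C)$, by Lemma~\ref{lem:basic}(ii). Two sets are \emph{comparable} if one contains the other. Note that
\begin{equation}\label{eq:stay}
\text{if an essential set $Y\supsetneq N(C)$ is comparable with a member of $\cE(C)$, then $Y\in\cE(C)$.}
\end{equation}
For $\Gamma\le\Aut(G)$, we call $G$ \emph{$\Gamma$-centred} if for every wing $C$ its setwise stabiliser $\Gamma_C$ fixes a member of $\cE(C)$. We omit $\Gamma$ if $\Gamma=\Aut(G)$.

By Dirac's theorem \cite{Dirac}, all minimal separators of a chordal graph are cliques. In a chordal graph, therefore, the hinges are the minimal separators and the prime sets are the cliques, and our definitions agree with those in the introduction.

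We shall use two finiteness conditions:
\begin{itemize}
\item[(F)] $\cW(u,v)$ is finite for all vertices $u,v$.
\item[(N)] There is no infinite strictly increasing sequence of hinges.
\end{itemize}
The next lemma is a variant of a theorem of Halin \cite{Hal92}. It shows that graphs without infinite cliques satisfy (F) as well as (N).

\begin{lemma}\label{lem:finite}
If all hinges of $G$ are finite, then $G$ satisfies {\normalfont(F)}.
\end{lemma}

\begin{proof}
Suppose that $S_1,S_2,\dots$ are distinct cliques that are minimal $u$--$v$ separators. Fix a non-principal ultrafilter on $\mathbb N$, and let $K$ be the set of vertices $x$ for which $\{n: x\in S_n\}$ lies in it. Then $K$ is a clique, and it separates $u$ and $v$ since paths are finite. By Lemma~\ref{lem:basic}(i), some hinge $S\subseteq K$ separates $u$ and $v$. Being finite, $S$ lies in infinitely many $S_n$. By their minimality all these equal $S$, a contradiction.
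\end{proof}

\subsection{Prime decompositions}

Let $(T,\cV)$ be a \td\ of $G$, with bags $V_t$. For a vertex $v$, we write $T_v$ for the subtree of nodes whose bags contain $v$. For a connected set $C$, we write $T_C$ for the subtree $\bigcup_{v\in C}T_v$. The \emph{adhesion set} of an edge $tt'$ is $V_t\cap V_{t'}$. The decomposition is \emph{$\Gamma$-canonical} if $\Gamma\le\Aut(G)$ acts on $T$ so that $V_{\gamma t}=\gamma(V_t)$ for all $\gamma$ and $t$, and \emph{canonical} if this holds for $\Gamma=\Aut(G)$. Recall the Helly property: finitely many pairwise intersecting subtrees of a tree have a common node.

A \emph{prime decomposition} is a \td\ whose bags are prime and whose adhesion sets are cliques. A graph with a \td\ into cliques is chordal, and the prime decompositions of a chordal graph are precisely its \td s into cliques.

\begin{lemma}\label{lem:gate}
Let $(T,\cV)$ be a prime decomposition of $G$, let $S$ be a hinge, and let $B,C$ be distinct full components of $G-S$. Then $T_B$ and $T_C$ are disjoint, and the last edge of the $T_B$--$T_C$ path has adhesion set $S$. In particular, $G$ satisfies {\normalfont(F)}.
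\end{lemma}

\begin{proof}
No prime set meets both $B$ and $C$, so the subtrees are disjoint. For $s\in S$, the tree $T_s$ meets both of them and so contains the path between them. Let $t't$ be its last edge, with $t\in T_C$. Then $V_t\subseteq C\cup S$ and $V_{t'}\cap C=\emptyset$, so $V_t\cap V_{t'}=S$. Hence, for every $C\in\cW(u,v)$, the set $N(C)$ is the adhesion set of an edge on the finite $T_u$--$T_v$ path.
\end{proof}

\section{Canonical tree-decompositions along cliques}\label{sec:trees}

For a wing $C$, let $A_C$ be the group of automorphisms of $G$ that fix every vertex outside $C$. We deduce Theorem~\ref{main:canonical} from the following result.

\begin{theorem}\label{thm:general}
Let $G$ be a connected graph satisfying {\normalfont(N)}.
\begin{enumerate}
\item $G$ has a prime decomposition if and only if it satisfies {\normalfont(F)}.
\item If $G$ satisfies {\normalfont(F)} and is $\Gamma$-centred, then it has a $\Gamma$-canonical prime decomposition.
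\item If all hinges of $G$ are finite, then the following are equivalent:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $G$ has a canonical prime decomposition;
\item for every wing $C$, the group $A_C$ has a finite orbit on $\cE(C)$;
\item $G$ is centred.
\end{enumerate}
\item If all hinges of $G$ are finite and no vertex has infinitely many neighbours on an induced ray, then $G$ is centred.
\end{enumerate}
\end{theorem}

\subsection{Finding and linking essential sets}

We begin with two ways of comparing wings.

\begin{lemma}\label{lem:compare}
Let $C$ be a wing, $v\in C$ and $s\in N(C)$.
\begin{enumerate}
\item If $u\notin C$, then every $D\in\cW(u,s)$ properly contains $C$ and lies in $\cW(u,v)$.
\item If $C\in\cW(u,v)$, then every $D\in\cW(s,v)$ is a proper subset of $C$ and lies in $\cW(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B\ni u$ be a component of $G-N(D)$. The clique $N(C)$ meets $D$, so it avoids $B$. As $u\notin C$, the connected set $B$ avoids $C\cup N(C)$, so $N(D)=N(B)$ avoids $C$. Since $C$ is connected and has the neighbour $s\in D$, we get $C\subsetneq D$.

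(ii) Let $B\ni u$ be a component of $G-N(C)$, and $B'\ni s$ one of $G-N(D)$. The clique $N(C)$ meets $B'$, so it avoids $D$. Hence $D\subseteq C$, and $D\neq C$ since $s\notin N(D)$. Now $B$ avoids $N(D)\subseteq C\cup N(C)$ and has the neighbour $s$. So $B\subseteq B'$, and $D\in\cW(u,v)$.
\end{proof}

\begin{lemma}\label{lem:extend}
Assume {\normalfont(F)}. Let $K=Z\cup S_1\cup\dots\cup S_m$ be prime, where $Z$ is finite and the $S_i$ are hinges. Then $K$ is contained in an essential set.
\end{lemma}

\begin{proof}
We may assume that $K$ lies in no hinge. By Zorn's lemma there is a maximal prime set $A\supseteq K$. We show that $A$ is essential. Since $A$ meets at most one component of $G-S_i$, some full component $B_i$ of $G-S_i$ avoids $A$. Then $B_i$ is a wing and a component of $G-A$. Pick $u_i\in B_i$, and put $U=Z\cup\{u_1,\dots,u_m\}$.

Let $D$ be a component of $G-A$ other than the $B_i$, so $D\cap U=\emptyset$. Choose $d\in D$ so as to minimise $\sum_{u\in U}|\cW(u,d)|$. By the maximality of $A$ and Lemma~\ref{lem:basic}(i), there are $a\in A$ and $C\in\cW(a,d)$. Let $B\ni a$ be a component of $G-N(C)$. Then $A\subseteq B\cup N(C)$, so $C\subseteq D$. We claim that $C=D$, which completes the proof.

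If not, there is a vertex $d'\in D\cap N(C)$. By Lemma~\ref{lem:compare}(i), $\cW(u,d')\subseteq\cW(u,d)$ for all $u\in U$. As $K\not\subseteq N(C)$, there is a vertex $k\in K\cap B$. If $k\in Z$, let $u=k$. Otherwise $k\in S_i$ for some $i$. Then $B_i$ has the neighbour $k$ and avoids $N(C)\subseteq D\cup A$, so $B_i\subseteq B$, and we let $u=u_i$. In both cases $C\in\cW(u,d)\setminus\cW(u,d')$, contrary to the choice of $d$.
\end{proof}

In particular, under (F) every finite maximal clique of a chordal graph is essential. Conversely, by Lemma~\ref{lem:basic}(iv), an essential clique is a hinge or a maximal clique.

\begin{lemma}\label{lem:consecutive}
Assume {\normalfont(F)}, and let $C\in\cW(u,v)$.
\begin{enumerate}
\item If $C'$ is maximal among the members of $\cW(u,v)$ properly contained in $C$, then some essential set contains $N(C)\cup N(C')$.
\item $\cE(C)\neq\emptyset$.
\end{enumerate}
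\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:extend}, it suffices to show that $N(C)\cup N(C')$ is prime. If it is not, there are $s\in N(C)$, $s'\in N(C')$ and $D\in\cW(s,s')$. As $N(C)$ is a clique, $s'\notin N(C)$, so $s'\in C$. Lemma~\ref{lem:compare}(ii) gives $D\subsetneq C$ and $D\in\cW(u,s')$. Then Lemma~\ref{lem:compare}(i) gives $C'\subsetneq D\in\cW(u,v)$, contrary to the choice of $C'$.

(ii) If $N(C)\cup\{v\}$ is prime, apply Lemma~\ref{lem:extend}. Otherwise $\cW(s,v)\ne\emptyset$ for some $s\in N(C)$, so by Lemma~\ref{lem:compare}(ii) and (F) there is a wing $C'$ as in (i). Since $C$ is connected, $N(C')$ meets $C$. The essential set given by (i) therefore lies in $\cE(C)$.
\end{proof}

\begin{lemma}\label{lem:link}
Assume {\normalfont(F)}. For any essential sets $X,Y$ there is a sequence $X=X_0,\dots,X_k=Y$ of essential sets, all containing $X\cap Y$, in which consecutive terms are comparable. If $X,Y\in\cE(C)$ for a wing $C$, then all terms can be chosen in $\cE(C)$.
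\end{lemma}

\begin{proof}
We may assume that $X$ and $Y$ are incomparable. Then $Y$ meets a component $D$ of $G-X$, which is a wing. Put $S=N(D)$. By Lemma~\ref{lem:basic}(ii), $Y\setminus X\subseteq D$ and $X\cap Y\subseteq S\subseteq X$. Symmetrically, there is a component $D'$ of $G-Y$ containing $X\setminus Y$, and $S'=N(D')$ is a hinge with $X\cap Y\subseteq S'\subseteq Y$. If $S\subseteq Y$, we take the sequence $X,S,Y$. If $S'\subseteq X$, we take $X,S',Y$.

Otherwise $S$ meets $D'$ and $S'$ meets $D$. Let $B\neq D$ be a full component of $G-S$, and let $B'\neq D'$ be one of $G-S'$. The set $B'$ avoids $X\subseteq D'\cup S'$ and has a neighbour in $D$, so $B'\subsetneq D$. Symmetrically, $B\subsetneq D'$. For $u\in B$ and $v\in B'$ we thus have $D,B'\in\cW(u,v)$. Take a longest chain
\[
D=C_0\supsetneq C_1\supsetneq\dots\supsetneq C_\ell=B'
\]
in this finite set. Lemma~\ref{lem:consecutive}(i) gives essential sets $W_i\supseteq N(C_{i-1})\cup N(C_i)$, and we take
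\[
X,\ N(C_0),\ W_1,\ N(C_1),\ \dots,\ W_\ell,\ N(C_\ell),\ Y .
\]
Every vertex of $X\cap Y$ has a neighbour in $B'\subseteq C_i$ and lies outside $D\supseteq C_i$. So it lies in every $N(C_i)$.

Now let $X,Y\in\cE(C)$. All terms contain $N(C)$, so by \eqref{eq:stay} it suffices to show that none of $S$, $S'$ and the $N(C_i)$ equals $N(C)$. If $S=N(C)$, then $D$ is a component of $G-N(C)$ that meets $Y\setminus X\subseteq C$. So $D=C$, which is impossible as $X$ meets $C$ but not $D$. The case of $S'$ is symmetric. If $N(C_i)=N(C)$, then $C_i$ is a component of $G-N(C)$, and $B'\subseteq C_i$ has a neighbour in $S'\cap D\subseteq Y\setminus X\subseteq C$. So $C=C_i\subseteq D$, which is impossible for the same reason.
\end{proof}

\subsection{The tree of a selection}

A \emph{selection} is a map $f$ that assigns to every wing $C$ a set $f(C)\in\cE(C)$. Under (F), selections exist by Lemma~\ref{lem:consecutive}(ii). Let $T^f$ be the graph whose nodes are the essential sets and whose edges join $N(C)$ to $f(C)$, for all wings $C$. We regard every node as its own bag.

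\begin{proposition}\label{prop:tree}
Assume {\normalfont(F)} and {\normalfont(N)}. For every selection $f$, the graph $T^f$ is a tree and forms a prime decomposition of $G$. Moreover, $\cE(C)$ induces a subtree of $T^f$ for every wing $C$.
\end{proposition}

\begin{proof}
Suppose that $T^f$ contains a cycle, and let $S$ be an inclusion-minimal node on it. The two neighbours of $S$ on the cycle properly contain $S$. So they are $f(C)$ and $f(C')$ for distinct full components $C,C'$ of $G-S$. Every node $X\neq S$ of the cycle is prime and not contained in $S$, so it meets exactly one component of $G-S$. Adjacent nodes other than $S$ meet the same component, since they are comparable. Going round the cycle we obtain $C=C'$, a contradiction.

Next we prove the following for every hinge $S$:
\begin{equation}\label{eq:walk}
\text{every essential set $Y\supseteq S$ is joined to $S$ by a walk in $T^f$ whose nodes all contain $S$.}
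\end{equation}
By (N), we may assume that \eqref{eq:walk} holds for all hinges properly containing $S$. Let $C$ be a full component of $G-S$. Of two distinct comparable members of $\cE(C)$, the smaller is a hinge $S'\supsetneq S$, by Lemma~\ref{lem:basic}(iv). So they are joined by a walk whose nodes contain $S'$ and hence lie in $\cE(C)$. By Lemma~\ref{lem:link}, $\cE(C)$ is therefore connected in $T^f$. Now $S$ is adjacent to $f(C)\in\cE(C)$, and every essential $Y\supsetneq S$ lies in $\cE(C)$ for some such $C$. This proves \eqref{eq:walk} and the last assertion.

By Lemma~\ref{lem:link} and \eqref{eq:walk}, any two nodes $X,Y$ are joined by a walk whose nodes contain $X\cap Y$. So $T^f$ is a tree, and the nodes containing a given vertex form a connected set. Every vertex and every edge of $G$ lies in a node, by Lemma~\ref{lem:extend}. The bags are prime, and the adhesion sets are hinges.
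\end{proof}

We shall use the following remark twice. Let $\Gamma\le\Aut(G)$, and let $\cW$ be a $\Gamma$-invariant set of wings such that $\Gamma_C$ fixes a member of $\cE(C)$ for every $C\in\cW$. Choose such a member for one wing in each orbit, and translate it by $\Gamma$. Under (F), this extends to a selection $f$ with
\begin{equation}\label{eq:equiv}
f(\gamma C)=\gamma f(C)\qquad\text{for all $C\in\cW$ and $\gamma\in\Gamma$.}
\end{equation}

\subsection{Proof of Theorem~\ref{main:canonical}}

We first turn fixed nodes of an arbitrary prime decomposition into fixed essential sets.

\begin{lemma}\label{lem:upgrade}
Let $(T,\cV)$ be a $\Gamma$-canonical prime decomposition of $G$. If $\Gamma$ fixes a node $t_0$, then it fixes an essential set containing $V_{t_0}$.
\end{lemma}

\begin{proof}
First, a bag $V_t$ that is not essential is a clique with exactly one full component. Indeed, let $D$ be a component of $G-V_t$ that is not a wing. As $t\notin T_D$, the set $N(D)$ lies in an adhesion set and so is a clique. If $V_t\neq N(D)$, then $V_t$ meets a component $B\ne D$ of $G-N(D)$. This is full by Lemma~\ref{lem:basic}(ii), which makes $D$ a wing. So $V_t=N(D)$, and $D$ is the only full component.

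Suppose that $\Gamma$ fixes $t_n$ and that $V_{t_n}$ is not essential. Let $D_n$ be the full component of $G-V_{t_n}$, and let $t_{n+1}$ be the node of $T_{D_n}$ nearest to $t_n$. Then $\Gamma$ fixes $t_{n+1}$. All bags on the $t_n$--$t_{n+1}$ path contain $V_{t_n}=N(D_n)$. By Lemma~\ref{lem:basic}(ii), a prime set properly containing $V_{t_n}$ meets $D_n$. So all these bags equal $V_{t_n}$, except for $V_{t_{n+1}}$, which is larger.

If this process stops, we are done. Otherwise $K=\bigcup_n V_{t_n}$ is a clique fixed by $\Gamma$. Let $R$ be the union of all the $t_n$--$t_{n+1}$ paths, and let $D$ be a component of $G-K$. Then $T_D$ avoids the subtree $R$, and the bag of the node of $R$ nearest to $T_D$ contains $N(D)$. Hence $N(D)\subseteq V_{t_n}\subsetneq K$ for some $n$. So $K$ has no full component, and it is essential by Lemma~\ref{lem:basic}(iii).
\end{proof}

\begin{lemma}\label{lem:bad}
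Assume {\normalfont(F)} and {\normalfont(N)}, and let $\Gamma=\Aut(G)$. If $G$ is not centred, then there are a wing $C$ and a selection $f$ such that $\Gamma_C$ acts on the tree $T^f[\cE(C)]$ and fixes no node or edge of it.
\end{lemma}

\begin{proof}
By (N), among the wings $C$ for which $\Gamma_C$ fixes no member of $\cE(C)$, there is one with $N(C)$ inclusion-maximal. Let $\cW$ be the $\Gamma_C$-invariant set of wings $C'$ with $N(C')\in\cE(C)$. By maximality, the stabiliser of each $C'\in\cW$ fixes a member of $\cE(C')$. So we may choose $f$ as in \eqref{eq:equiv} for $\cW$ and the group $\Gamma_C$. The edges of $T^f[\cE(C)]$ are those that come from wings in $\cW$, so $\Gamma_C$ acts on this tree. It fixes no node. It fixes no edge either, since it would then fix the smaller end of that edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assertion (i) follows from Lemma~\ref{lem:gate} and Proposition~\ref{prop:tree}. For (ii), apply Proposition~\ref{prop:tree} to a selection that satisfies \eqref{eq:equiv} for all wings. In (iii) and (iv), condition (F) holds by Lemma~\ref{lem:finite}, and we write $\Gamma=\Aut(G)$.

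(iii) By (ii), (c) implies (a). Assume (a), and let $(T,\cV)$ be a canonical prime decomposition. Let $C$ be a wing and $B\neq C$ a full component of $G-N(C)$. The group $A_C$ preserves the disjoint subtrees $T_B$ and $T_C$, so it fixes the node of $T_C$ nearest to $T_B$. The bag of this node meets $C$ and contains $N(C)$, by Lemma~\ref{lem:gate}. By Lemma~\ref{lem:upgrade}, $A_C$ fixes a member of $\cE(C)$. So (b) holds.

Assume (b), suppose that (c) fails, and take $C$ and $f$ from Lemma~\ref{lem:bad}. Since $N(C)$ is finite, its pointwise stabiliser in $\Gamma_C$ has finite index. Every element of this subgroup agrees on $C\cup N(C)$ with an element of $A_C$, obtained by replacing it with the identity outside $C$. So $\Gamma_C$ has a finite orbit on $\cE(C)$. It then fixes the central node or edge of the finite subtree spanned by this orbit, a contradiction.

(iv) Suppose that $G$ is not centred, and take $C$ and $f$ from Lemma~\ref{lem:bad}. Every rayless tree has a node or an edge fixed by all its automorphisms \cite{PS}. So $T^f[\cE(C)]$ contains a ray $X_0X_1\dots$. Let $S_n=X_n\cap X_{n+1}$; this is a hinge, equal to $X_n$ or to $X_{n+1}$. Let $Z$ be the set of vertices lying in all but finitely many $X_n$. It is a clique containing $N(C)\ne\emptyset$, and every other vertex lies in only finitely many $X_n$.

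If $S_n\subseteq Z$, then $S_n\subseteq S_m$ for all $m\ge n$. No hinge occurs more than twice among the $S_n$, so by (N) we have $S_n\subseteq Z$ for only finitely many $n$. After passing to a tail, we can thus pick $s_n\in S_n\setminus Z$ for all $n$. As $X_{n+1}$ is prime, $G-Z$ contains an $s_n$--$s_{n+1}$ path; let $P_n$ be a shortest one. It lies in $X_{n+1}$, because the components of $G-X_{n+1}$ have complete neighbourhoods.

The subgraph $J$ of $G$ induced by all the $P_n$ is connected and infinite. Every path from $P_0\cup\dots\cup P_{k-1}$ to $\bigcup_{n\ge k}P_n$ meets the finite set $S_k$, and every vertex of $J$ lies in only finitely many $S_k$. Hence $J$ is locally finite, so it contains a geodesic, and thus induced, ray $Q$ starting at $s_0$. This ray meets every $S_k$, so it has infinitely many vertices in $\bigcup_k S_k$. Every vertex of $N(C)$ is adjacent to all of these, contrary to our assumption.
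\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:canonical}]
The equivalence is Theorem~\ref{thm:general}(iii) for chordal graphs. In a chordal graph, a vertex with infinitely many neighbours on an induced ray is adjacent to a whole tail of it, and so forms an induced infinite fan with this tail. The last assertion thus follows from Theorem~\ref{thm:general}(iv).
\end{proof}

\subsection{Proof of Theorem~\ref{main:cover}}

The idea is to glue decompositions of the neighbourhoods, letting a well-ordering of the orbits decide which one to follow. As before, nodes serve as their own bags.

\begin{proposition}\label{prop:glue}
Let $G$ be connected and chordal, and let $\Gamma\le\Aut(G)$ satisfy $\gamma(v)\notin N[v]$ for all vertices $v$ and all $\gamma\ne1$. Let $\cK$ be a $\Gamma$-invariant set of maximal cliques. Suppose that, for every vertex $v$, some tree $T^v$ on $\{X\in\cK: v\in X\}$ forms a \td\ of $G[N[v]]$. Then some $\Gamma$-invariant tree on $\cK$ forms a \td\ of $G$.
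\end{proposition}

\begin{proof}
Since $\Gamma$ acts freely on the vertices, we may assume that $T^{\gamma(v)}=\gamma T^v$ for all $\gamma$ and $v$. Well-order the orbits of vertices. A non-empty clique $S$ meets every orbit at most once; let $m(S)$ be its vertex in the earliest orbit. Define a graph $T$ on $\cK$ by joining $X$ and $Y$ if $X\cap Y\neq\emptyset$ and $XY$ is an edge of $T^{m(X\cap Y)}$. Then $T$ is $\Gamma$-invariant, and its bags cover all vertices and edges of $G$.

We claim that any two intersecting nodes $X,Y$ are joined by a walk in $T$ whose nodes contain $X\cap Y$. We use induction on the orbit of $v=m(X\cap Y)$. Every edge $X'Y'$ of the $X$--$Y$ path in $T^v$ satisfies $X'\cap Y'\supseteq X\cap Y$. If $m(X'\cap Y')=v$, then it is an edge of $T$. If not, then $m(X'\cap Y')$ lies in an earlier orbit, and the induction hypothesis replaces the edge by a suitable walk. This proves the claim. Hence the nodes containing a given vertex are connected in $T$, and $T$ is connected because $G$ is.

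Suppose that $T$ contains a cycle $O$. Choose an edge $e=X_0Y_0$ of $O$ with $S=X_0\cap Y_0$ inclusion-minimal, and let $v=m(S)$. As an edge of $T^v$, the edge $e$ induces a separation $\{A,B\}$ of $G[N[v]]$ with $A\cap B=S$, $X_0\subseteq A$ and $Y_0\subseteq B$. No component of $G-S$ meets both $A$ and $B$. Indeed, a shortest path in $G-S$ from $A\setminus S$ to $B\setminus S$ would form, together with $v$, an induced cycle of length at least four.

Every node is a maximal clique, while $S$ is not, so every node meets exactly one component of $G-S$. Call the node \emph{red} if this component meets $A$. Then $X_0$ is red and $Y_0$ is not. Let $XY\neq e$ be an edge of $O$. If $X\cap Y\not\subseteq S$, then $X$ and $Y$ meet the same component of $G-S$. Otherwise $X\cap Y=S$ by minimality. Then $XY$ is an edge of $T^v-e$, so $X$ and $Y$ both lie in $A$ or both lie in $B$. In each case $X$ is red if and only if $Y$ is. As $O-e$ joins $X_0$ to $Y_0$, this is a contradiction.
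\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:cover}]
Clearly (i) implies (ii). The maximal cliques of $\hat G[N[v]]$ are those of $\hat G$ that contain $v$. Given a \td\ as in (ii), its restriction to $T_v$ is a \td\ of $\hat G[N[v]]$ by the Helly property, so (iii) follows. Finally, $\Gamma(p)$ acts freely on the connected graph $\hat G$, and adjacent vertices lie in different fibres because $G$ has no loops. So (iii) implies (i), by Proposition~\ref{prop:glue} with $\cK$ the set of all maximal cliques.
\end{proof}

Under (N), we can also decompose into some of the maximal cliques when it is impossible to use them all.

\begin{corollary}\label{cor:maximal}
A connected chordal graph $G$ satisfying {\normalfont(F)} and {\normalfont(N)} has a \td\ whose bags are distinct maximal cliques. Given a covering $p\colon G\to G'$, it can be chosen to be $\Gamma(p)$-canonical.
\end{corollary}

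\begin{proof}
Let $\cK$ be the set of essential cliques that are not hinges; these are maximal cliques. Every $\cE(C)$ meets $\cK$. Otherwise, by (N), the non-empty set $\cE(C)$ would have a maximal element $S$, which is a hinge, and for a full component $C'$ of $G-S$ any member of $\cE(C')\subseteq\cE(C)$ would be larger. Take a selection $f$ with values in $\cK$, and contract one edge of $T^f$ at each hinge. The result is a \td\ with node set $\cK$. Since $\cK$ is $\Aut(G)$-invariant, Proposition~\ref{prop:glue}, applied to the subtrees $T_v$, gives the second assertion.
\end{proof}

Pitz, Real and Schaut \cite[Theorem 1.2]{PRS} obtain the first conclusion for chordal graphs without a \emph{strict comb of cliques}. This is a clique $\{v_1,v_2,\dots\}$ together with, for each $n>1$, a vertex adjacent to $v_1,\dots,v_{n-1}$ and to no later $v_m$. Their graphs satisfy (F), by their theorem and Lemma~\ref{lem:gate}. They also satisfy (N). Indeed, given hinges $S_1\subsetneq S_2\subsetneq\dots$, pick $v_n\in S_{n+1}\setminus S_n$. Some full component of $G-S_n$ avoids the clique $\{v_m:m\ge n\}$, and by repeated use of \cite[Lemma 2.1]{PRS} it contains a common neighbour of $v_1,\dots,v_{n-1}$.

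Our class is strictly larger. Take a clique $\{v_1,v_2,\dots\}$ and a ray $w_1w_2\dots$, and join each $w_n$ to $v_1,\dots,v_n$. This graph contains a strict comb of cliques. But the cliques $\{w_n,w_{n+1},v_1,\dots,v_n\}$ form a \td\ along a ray with pairwise incomparable adhesion sets, so (F) and (N) hold by Lemma~\ref{lem:gate}.

\section{Graph-decompositions of locally chordal graphs via coverings}\label{sec:local}

Throughout this section, $G$ is a connected graph and $r\ge3$.

\subsection{Background: local coverings and folding}

The $r$-local covering $p_r\colon G_r\to G$ is the connected, normal covering associated with the normal subgroup of the fundamental group generated by the cycles of length at most $r$ \cite[\S4]{DJKK}. These cycles lift to cycles, and every automorphism of $G$ lifts to $G_r$. As $r\ge3$, the map $p_r$ restricts to an isomorphism between the subgraphs induced by $N[\hat v]$ and by $N[p_r(\hat v)]$, for every vertex $\hat v$. A \emph{wheel} is a cycle of length at least four together with a vertex adjacent to all of it.

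\begin{theorem}[{\cite[Theorem 1]{AKK}}]\label{thm:AKK}
For a possibly infinite graph $G$, the following are equivalent: $G$ is $r$-locally chordal; $G_r$ is chordal; $G$ has no induced wheel and no induced cycle of length between $4$ and $r$.
\end{theorem}

A \emph{\gd} of $G$ consists of a graph $H$ and bags $V_h\subseteq V(G)$, one for each node $h$, with $G=\bigcup_hG[V_h]$. In addition, every vertex $v$ comes with a connected subgraph $H_v$ of $H$, its \emph{co-part}, whose nodes are those with $v\in V_h$. The decomposition is \emph{canonical} if $\Aut(G)$ acts on $H$ compatibly with bags and co-parts. It is \emph{$r$-acyclic} if every union of at most $r$ co-parts is a forest \cite{AK}.

Let $(T,\cV)$ be a $\Gamma(p_r)$-canonical \td\ of $G_r$. Its \emph{folding} is the \gd\ of $G$ with $H=T/\Gamma(p_r)$, whose bags are the sets $p_r(V_t)$ and whose co-parts are the images of the trees $T_{\hat v}$ \cite[Construction 3.8 and Lemma 3.9]{DJKK}. If $(T,\cV)$ is canonical, then so is its folding, since the lifts of the automorphisms of $G$ act on $T$ and normalise $\Gamma(p_r)$.

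\begin{lemma}[{\cite[Lemma 4.3]{JK}}]\label{lem:fold}
For a possibly infinite graph $G$, a $\Gamma(p_r)$-canonical \td\ of $G_r$ is into cliques if and only if its folding is. The same holds for being into the maximal cliques.
\end{lemma}

\subsection{Canonical graph-decompositions into cliques}

\begin{proof}[Proof of Theorem~\ref{main:local}]
By Lemma~\ref{lem:fold}, (ii) holds if and only if $G_r$ has a canonical \td\ into cliques. Since $G_r$ and $G$ have the same closed neighbourhoods, $G_r$ has no infinite clique. So by Theorem~\ref{main:canonical}, (ii) holds if and only if $G_r$ is chordal and centred. By Theorem~\ref{thm:AKK}, this is (i). If $G$ has no induced infinite fan, then neither has $G_r$. In that case $G_r$ is centred whenever it is chordal, again by Theorem~\ref{main:canonical}.
\end{proof}

Call a \gd\ of $G$ \emph{$r$-prime} if it is the folding of a canonical prime decomposition of $G_r$. These decompositions play the role of $\cH_r(G)$ in Theorem~\ref{thm:JK}.

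\begin{theorem}\label{thm:primelocal}
Let $G$ have no infinite clique. Then $G$ has an $r$-prime decomposition if and only if $G_r$ is centred, which is always the case if $G$ is locally finite. Any given $r$-prime decomposition is into cliques if and only if $G$ is $r$-locally chordal.
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm:general}(iii) and (iv) for $G_r$. A prime decomposition of $G_r$ is into cliques if and only if $G_r$ is chordal. So the second follows from Lemma~\ref{lem:fold} and Theorem~\ref{thm:AKK}.
\end{proof}

\subsection{Acyclic graph-decompositions}

Abrishami and Knappe \cite[Theorem 4]{AK} proved that a locally finite graph is $r$-locally chordal if and only if it has an $r$-acyclic \gd\ into its maximal cliques, if and only if it has a canonical $r$-acyclic one into cliques. Both equivalences extend.

\begin{theorem}\label{thm:acyclic}
Let $G$ be any connected graph, and let $r\ge3$.
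\begin{enumerate}
\item $G$ has an $r$-acyclic \gd\ into its maximal cliques if and only if $G$ is $r$-locally chordal and each of its closed neighbourhoods has a \td\ into its maximal cliques.
\item If $G$ has no infinite clique and no induced infinite fan, then $G$ has a canonical $r$-acyclic \gd\ into cliques if and only if it is $r$-locally chordal.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider an $r$-acyclic \gd\ into cliques. For every $X\subseteq V(G)$ with $|X|\le r$, the graph $G[X]$ is an intersection graph of subtrees of a forest, and so is chordal. For neighbours $u,u'$ of a vertex $v$, the co-parts $H_u,H_{u'},H_v$ are subtrees of the tree $H_u\cup H_{u'}\cup H_v$. So $H_u\cap H_v$ is a subtree of $H_v$. If $u$ and $u'$ are adjacent, then the three co-parts share a node, by the Helly property. Hence $H_v$, with its bags, is a \td\ of $G[N[v]]$ into cliques. It is into the maximal cliques of $G[N[v]]$ if the given decomposition is into those of $G$. In particular $G$ has no induced wheel, and both forward implications follow by Theorem~\ref{thm:AKK}.

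For the backward implications, $G_r$ is chordal. In (i), Theorem~\ref{main:cover} gives a $\Gamma(p_r)$-canonical \td\ $(T,\cV)$ of $G_r$ into its maximal cliques. In (ii), Theorem~\ref{main:canonical} gives a canonical one into cliques. By Lemma~\ref{lem:fold}, it remains to show that the folding is $r$-acyclic. Let $X\subseteq V(G)$ with $|X|\le r$. All cycles of $G[X]$ lift to cycles, so $p_r$ is injective on every component $Y$ of $G_r[p_r^{-1}(X)]$. Thus $\Gamma(p_r)$ permutes these components freely. The subtrees $T_Y$ are pairwise disjoint, since the bags are cliques. The quotient of their union, which is $\bigcup_{x\in X}H_x$, is therefore a forest.
\end{proof}

By Halin's theorem, the condition on neighbourhoods in (i) is automatic for $r$-locally chordal graphs without infinite cliques.

\section{Counterexamples to further strengthenings of Theorem~\ref{main:canonical}}\label{sec:examples}

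The example of Jacobs and Knappe \cite[Example 5.2]{JK} is a double ray together with a vertex $v$ adjacent to all of it and a pendant edge at $v$. It is not centred: the double ray is a wing, and its translations fix no clique meeting it. A graph with a vertex adjacent to all others equals its $r$-local cover for $r\ge3$, because the triangles at that vertex generate the fundamental group. So fans cannot be allowed in the last assertion of Theorem~\ref{main:local}. The next example shows the same for infinite cliques.

\subsection{Increasing sequences of separators}

We use a countable subgraph of the comparability graph of the binary tree with tops, Diestel's example of a chordal graph without a \td\ into cliques (see \cite[\S5.3]{JK}).

\begin{example}\label{ex:tops}
Let the vertices of $G$ be the finite $0$--$1$ sequences and the infinite ones that are eventually zero. Join two of them if one is an initial segment of the other. Then $G$ is a countable, centred chordal graph with finite minimal separators, with no induced infinite fan, and with a vertex adjacent to all others. It has a \td\ into cliques, but no canonical one.
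\end{example}

\begin{proof}
The empty sequence is adjacent to all other vertices, and $G$ has no induced path on four vertices. For a vertex $x$, let $\lceil x\rceil$ be the clique of its initial segments, including $x$. Join every infinite sequence $x\neq000\dots$ in $G$ to the sequence obtained by changing its last $1$ to $0$. This defines a tree on the infinite sequences in $G$, in which those extending a given finite sequence form a subtree. With the bags $\lceil x\rceil$, it is a \td\ into cliques.

By Lemma~\ref{lem:gate}, every hinge is $\lceil\sigma\rceil$ for a finite sequence $\sigma$. So the wings are the sets $C_\tau$ of all sequences extending a non-empty finite sequence $\tau$. Since $\tau$ is the only vertex of $C_\tau$ adjacent to all its other vertices, the stabiliser of $C_\tau$ fixes $\lceil\tau\rceil\in\cE(C_\tau)$. Thus $G$ is centred.

For $n\ge1$, write $D_n=C_{0^n}$. Flipping digit $n+1$ in all proper extensions of $0^n$ is an automorphism in $A_{D_n}$, and it maps every vertex of $D_{n+1}$ to a distinct non-adjacent vertex. So no clique fixed by $A_{D_n}$ meets $D_{n+1}$. Suppose that $(T,\cV)$ is a canonical \td\ into cliques. Let $B$ be the wing of all sequences starting with $1$, and let $t_n$ be the node of $T_{D_n}$ nearest to $T_B$. Then $A_{D_n}$ fixes $t_n$. The trees $T_{D_n}$ decrease and all contain $T_x$, where $x=000\dots$. So the $t_n$ move monotonically along the finite $T_B$--$T_x$ path, and $t_n=t_{n+1}$ for some $n$. The bag of this node is fixed by $A_{D_n}$ and meets $D_{n+1}$, a contradiction.
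\end{proof}

\subsection{Infinite separators}

\begin{proof}[Proof of Theorem~\ref{main:free}]
Enumerate $\Gamma$ as $h_0=1,h_1,h_2,\dots$ without repetition. The graph $G$ consists of a clique $K=\{s_g:g\in\Gamma\}$ and, for every $g\in\Gamma$, a ray $a_{g,0}a_{g,1}\dots$. We join $a_{g,i}$ to all of
\[
K_{g,i}=\{s_{gh_j}:j\ge i\},
\]
and we join $a_{g,0}$ to $a_{gw,0}$. For every coset $c=g\langle w\rangle$, the vertices $a_{g',0}$ with $g'\in c$ thus form a double ray $R_c$ that is complete to $K$.

\emph{The automorphisms.} The group $\Gamma$ acts faithfully on $G$ by left multiplication. Let $\varphi$ be any automorphism. It preserves $K$, which is the set of vertices whose neighbourhood contains an infinite independent set. As $a_{g,i}$ has exactly $i$ non-neighbours in $K$, there is a permutation $\pi$ of $\Gamma$ with $\varphi(a_{g,i})=a_{\pi(g),i}$ for all $g$ and $i$. Since $s_{gh_i}$ is the only vertex of $K$ adjacent to $a_{g,i}$ but not to $a_{g,i+1}$, we get $\varphi(s_{gh_i})=s_{\pi(g)h_i}$. The case $i=0$ gives $\varphi(s_g)=s_{\pi(g)}$. Hence $\pi(gh)=\pi(g)h$ for all $g,h$, and $\varphi$ is left multiplication by $\pi(1)$.

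\emph{The decompositions.} Define a forest $F$ with bags as follows. Take a node $g$ with bag $K\cup\{a_{g,0}\}$ for every $g\in\Gamma$. Join $g$ to $gw$ through a new node with bag $K\cup\{a_{g,0},a_{gw,0}\}$. At every $g$, attach a ray whose new nodes have the bags $K_{g,i+1}\cup\{a_{g,i},a_{g,i+1}\}$ for $i=0,1,\dots$, in this order. Then $\Gamma$ acts on $F$, and the components of $F$ correspond to the cosets $g\langle w\rangle$.

Add a node with bag $K$, and join it to one node $g$ in each component. This gives a \td\ of $G$ into cliques. Its adhesion sets have the form $K$, $K\cup\{a_{g,0}\}$ or $K_{g,i+1}\cup\{a_{g,i}\}$. No three of these form a strictly increasing sequence, so (N) holds by Lemma~\ref{lem:gate}.

If $\Gamma=\langle w\rangle*\Lambda$, add instead one node with bag $K$ for every coset $g\Lambda$, and join it to the elements of this coset. By the normal form theorem for free products the result is a tree, and we obtain a canonical \td\ into cliques.

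Conversely, let $(T,\cV)$ be a canonical \td\ into cliques. There are no edges between distinct double rays $R_c$, so the subtrees $T_{R_c}$ are pairwise disjoint. The group $\Gamma$ permutes them as it permutes the cosets $c$. The bag of a node $t\in T_{R_c}$ contains one or two vertices of $R_c$. The stabiliser of $t$ preserves these and lies in the stabiliser of $c$, which is infinite cyclic and acts freely on $R_c$. So $t$ has trivial stabiliser.

Contract every $T_{R_c}$ to a node, and subdivide all remaining edges once. Then $\Gamma$ acts without inversions on the resulting tree. One node has stabiliser $\langle w\rangle$, and all edges at this node have trivial stabiliser. By the structure theorem of Bass and Serre \cite[\S I.5]{Serre}, $\Gamma$ is the fundamental group of a graph of groups with a vertex group $\langle w\rangle$ whose incident edge groups are all trivial. Hence $\langle w\rangle$ is a free factor of $\Gamma$.
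\end{proof}

For example, let $\Gamma$ be free on $x$ and $y$. The graph for $w=x$ has a canonical \td\ into cliques, while the graph for $w=x^2$ has none. Neither graph is centred. In both, the component of $G-K$ containing $R_{\langle w\rangle}$ is a wing, and its stabiliser $\langle w\rangle$ fixes no clique meeting it.

\end{document}
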